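\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\hat\widehat
\let\tilde\widetilde
\newcommand\K{\mathbb{K}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\V{\mathbb{V}}
\newcommand\cP{\mathcal{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\len{\mathsf{len}}
\newcommand\teq{\overset{T}{\approx}}

\title{Minimax Theory for Generalized Cluster Trees\\ under Singular Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\alpha$-cluster tree of a probability measure that is spread over unknown manifolds of several dimensions, which may have boundaries and may intersect.
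We first show that every stratum and its density can be estimated at the rate of its own dimension, for any H\"older smoothness.
This leads to minimax rates for the tree and for its persistent homology.
We then turn to the topology of the tree.
We show that, contrary to an earlier claim, ranking a kernel density estimator does not recover it.
We construct an estimator that does, under weaker assumptions, and we determine the optimal probability of error up to constants in the exponent.
Our consistency theorem needs either that merge levels are not tied or that the strata meet with a finite order of contact.
We prove that no estimator is consistent when both conditions are dropped.
\end{abstract}

\section{Introduction}

A cluster tree records how the connected components of the upper level sets of a function are born and merge as the level falls.
For a probability density, the tree is a standard summary of the clusters in the data, and its estimation is well understood.
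Many distributions, however, have no density.
GPS records, for example, put point masses at a few places, spread further mass along roads, and scatter the rest over a region \citep{chendobra}.

\citet{chen} gave such measures a cluster tree by extending the $\alpha$-tree of \citet{kent}.
Points are ranked first by their local dimension and then by the density in that dimension, and $\alpha(x)$ is the mass of the points ranked no higher than $x$.
That paper estimates $\alpha$ by ranking a kernel density estimator (KDE) with bandwidth $h$.
It bounds the integrated error, and its main theorem states that the estimated tree has the right topology with probability at least $1-c_0e^{-c_1nh^{d+4}}$.
It leaves open the minimax theory and the recovery of homology in higher degrees.

The obstacle is that an isotropic kernel mixes the strata.
Consider a segment that enters a disc.
As we move along the segment, the mass of the disc switches on over a distance $h$.
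Its effect on the slope of the KDE is as large as that of the density on the segment, and it can create a false mode at every small bandwidth.
We therefore separate the strata by counting points in thin polynomial tubes, and we take as our estimate a most regular measure that agrees with all of these counts.

{\em Main Results.}
Let $\beta>0$ be the smoothness of the densities, let $D$ be the largest dimension of a stratum, and put $r_{n,s}=(\log n/n)^{\beta/(2\beta+s)}$.
\begin{itemize}
\item Concerning error rates,
\begin{itemize}
\item[1.] We estimate the density on the $s$-dimensional stratum uniformly at rate $r_{n,s}$, however the strata intersect (Theorem~\ref{thm::stab}).
\item[2.] Under the assumptions of \citet{chen}, we estimate $\alpha$ with integrated error $O_P(r_{n,D}\log n)$, where $\beta=4$ (Theorem~\ref{thm::L1}). The earlier bound is at best $(\log n/n)^{2/(d+4)}$.
\item[3.] We bound the error of the tree and of its persistent homology in all degrees (Theorems~\ref{thm::tree} and~\ref{thm::pers}), and we prove minimax lower bounds (Theorem~\ref{thm::minimax}). For regular intersections the rate is $r_{n,D}$, except that critical points on curves can slow the $\alpha$-tree down to $n^{-\beta/(4\beta+2)}$.
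\end{itemize}
\item Concerning topology,
\begin{itemize}
\item[4.] We give a counterexample to the topological consistency of the KDE (Proposition~\ref{prop::KDE}).
\item[5.] We give an estimator that is topologically consistent for every $\beta>0$, with no Morse condition and no condition on where the critical points lie (Theorem~\ref{thm::top}).
\item[6.] For trees whose edges have length at least $\Delta$, we show that the minimax probability of a topological error is $\exp\{-\Theta(n\Delta^{2+D/\beta})\}$ when $\Delta\geq Cr_{n,D}$, and is at least $1/4$ when $\Delta\le cr_{n,D}$ (Theorem~\ref{thm::exponent}).
\item[7.] We prove that no estimator is topologically consistent if tied merge levels and arbitrarily flat contacts are both allowed (Theorem~\ref{thm::baire}).
\end{itemize}
\end{itemize}

{\em Related Work.}
The closest work is \citet{chen}, whose definitions we adopt. We number its results as in arXiv:1611.02762.
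For a density on $\R^d$, optimal rates for the cluster tree are due to \citet{cdkl} and \citet{wang}, and a single manifold is treated by \citet{bala} and \citet{jiang}.
Pruning of short edges appears in \citet{cdkl} and \citet{kim}.
Persistence diagrams of discontinuous signals and densities are estimated by \citet{henn1,henn2}.
The use of the image of one homology group in another comes from \citet{cgos}; see also \citet{bobrowski}.

On the geometric side, \citet{al} estimate smooth closed manifolds by local polynomials, \citet{aal} treat $C^2$ manifolds with boundary, and \citet{bh} estimate a density on one unknown manifold.
\citet{bk} study density estimation on a known domain with a singular boundary.
\citet{ab} estimate the strata of a mixture of immersed $C^2$ manifolds without boundary by counting points in thin slabs; they do not estimate densities or trees.
Our tubes are higher-order versions of these slabs.
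Fitting a measure over a class of sets goes back to \citet{yatracos}, and choosing the simplest measure compatible with the data is in the spirit of \citet{donoho}.

{\em Outline.}
Section~\ref{sec::back} sets up the model and the estimator.
Section~\ref{sec::rates} gives the error rates, and Section~\ref{sec::top} concerns the topology of the tree.
Section~\ref{sec::disc} lists what remains open.
The proofs are in the appendix.

\section{Backgrounds}\label{sec::back}

\subsection{Cluster Trees}

Let $\K\subset\R^d$ be compact and let $f:\K\to[0,\infty)$ be upper semicontinuous.
A \emph{cluster} is a connected component of a level set $\A_\lambda=\{x\in\K:f(x)\ge\lambda\}$, and the tree $T_f$ is the collection of all clusters.
The \emph{merge height} $m_f(x,y)$ is the largest $\lambda$ such that $x$ and $y$ lie in one component of $\A_\lambda$.
We set $m_f(x,y)=-1$ if they lie in different components of $\K$.
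Thus $m_f(x,x)=f(x)$ and $m_f(x,z)\ge\min\{m_f(x,y),m_f(y,z)\}$.

We compare two trees with merge heights $m$ on $\K$ and $m'$ on $\K'$ by
$$
d_M(T,T')=\inf_R\ \sup_{(x,x'),(y,y')\in R}|m(x,y)-m'(x',y')|,
$$
where $R\subset\K\times\K'$ ranges over the relations that project onto both factors.
This is the merge distortion of \citet{eldridge}, with correspondences as in \citet{rolle} to allow different supports.

We call $T_f$ \emph{finite} if the maximal number $k$ of pairwise disjoint clusters is finite.
Choose $k$ such clusters and a maximizer $z_i$ of $f$ on each. We call the $z_i$ the \emph{leaves}.
Every cluster contains a leaf, since otherwise there would be $k+1$ disjoint clusters.
In \citet{chen}, two nested clusters lie on the same \emph{edge} when the larger contains no cluster disjoint from the smaller.
This happens exactly when they contain the same leaves.
So the edges are the nonempty sets $I\subset\{1,\dots,k\}$ whose \emph{length}
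\begin{equation}\label{eq::len}
\len(I)=\min_{i,j\in I}m_f(z_i,z_j)-\max_{i\in I,\,l\notin I}m_f(z_i,z_l)
\end{equation}
is positive, where an empty maximum is $-1$.
Two trees are \emph{topologically equivalent}, written $T\teq T'$, if their edges are isomorphic as sets ordered by inclusion.
A finite tree is \emph{binary} if no three leaves have all three of their pairwise merge heights equal to the same nonnegative number.

The \emph{persistent homology} of $f$ in degree $k$ is the family $\V_{f,k}=(H_k(\A_\lambda))_{\lambda\in\R}$ of singular homology groups over a field, with the maps induced by inclusion.
Two such families $(V_\lambda)$ and $(W_\lambda)$ are \emph{$e$-interleaved} if there are linear maps $V_\lambda\to W_{\lambda-e}$ and $W_\lambda\to V_{\lambda-e}$ that commute with the structure maps and whose two compositions are structure maps.
We write $d_I$ for the infimum of such $e$.
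For tame families, $d_I$ bounds the bottleneck distance between the persistence diagrams \citep{ccggo}.

\subsection{Singular Measures}

For $b>0$, let $\|\cdot\|_b$ be the H\"older norm on $\R^d$, which bounds the derivatives of order up to $\lceil b\rceil-1$ and the H\"older constant of order $b+1-\lceil b\rceil$ of the highest ones.
Let $\mathbb{H}_s=\{u\in\R^d:u_1\ge0,\ u_{s+1}=\dots=u_d=0\}$, so that $\mathbb{H}_0=\{0\}$.
Let $\mathcal{H}^s$ be the Hausdorff measure.
For an integer $L\ge1$, the class $\cP(\beta,L)$ consists of the probability measures
$$
P=P_0+\dots+P_d,\qquad P_s=\rho_s\,\mathcal{H}^s|_{M_s},
$$
that satisfy the following for every $s$.

{\bf Assumptions.}
\begin{itemize}
\item[(S)] $M_s$ is a compact subset of $B(0,L)$, possibly empty. For each $x\in M_s$ there is a diffeomorphism $\Psi$ of $\R^d$, called the chart at $x$, such that $\|\nabla\Psi\|_\beta\le L$, $\|\nabla(\Psi^{-1})\|_\beta\le L$, and
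$M_s\cap B(x,1/L)=\Psi^{-1}(\mathbb{H}_s)\cap B(x,1/L)$.
\item[(P)] $\rho_s$ is a function on $\R^d$ with $\|\rho_s\|_\beta\le L$, and $\rho_s\ge1/L$ on $M_s$.
\end{itemize}
Every compact $C^{\beta+1}$ submanifold, with or without boundary, satisfies (S) for some $L$.
We write $\partial M_s$ for its manifold boundary.
The model of \citet{chen} has smooth strata and four times differentiable densities, so it is contained in $\bigcup_L\cP(4,L)$.

Put $N_s=M_0\cup\dots\cup M_s$, $\K=N_d$ and $\K_s=M_s\setminus N_{s-1}$, with $N_{-1}=\emptyset$.
The set $\K_s$ is open and dense in $M_s$ and carries all of $P_s$.
For $x\in\K_s$ let $\tau(x)=s$ and $\rho(x)=\rho_s(x)$.
These are the local dimension and the Hausdorff density of $P$, with the density extended continuously to $\partial M_s$.
The ranking by dimension and then by density is the ranking by
$$
\Lambda(x)=d-\tau(x)+\frac{\rho(x)}{1+\rho(x)},
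\qquad\text{and}\qquad
\alpha(x)=P(\{y:\Lambda(y)\le\Lambda(x)\}).
$$
Both functions are upper semicontinuous on $\K$.
For a nonsingular measure, $T_\Lambda$ is the usual density tree with reparametrized levels.
The following condition makes the two trees equivalent.
\begin{itemize}
\item[(F)] For each $s\ge1$, only finitely many points of $\K_s$ are local maxima of $\rho_s|_{M_s}$.
\end{itemize}

\begin{lem}\label{lem::equiv}
Assume (S, P, F). Then $T_\Lambda$ and $T_\alpha$ are finite and $T_\Lambda\teq T_\alpha$.
\end{lem}

\subsection{Geometric Concepts}

The \emph{contact modulus} $\gamma(r)\in[0,\infty]$ is the least number such that, for every $s$, any two points of $N_s$ at distance at most $r$ lie in a connected subset of $N_s$ of diameter at most $\gamma(r)$.
The least number exists by compactness.
We always have $\gamma(r)\to0$ as $r\to0$.
Indeed, if $x_n,y_n\in N_s$ and $\|x_n-y_n\|\to0$, then along a subsequence each sequence stays in one stratum and both converge to one point. The charts at that point join it to $x_n$ and $y_n$ by short arcs.
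Uniform results need more than this, and we will sometimes assume the following.
\begin{itemize}
\item[(R)] For each nonempty $N_s$ there is a continuous map $\pi_s$ from $\{y:d(y,N_s)\le1/L\}$ to $N_s$ with $\|\pi_s(y)-y\|\le L\,d(y,N_s)$.
\end{itemize}
Assumption (R) holds for some $L$ whenever each $N_s$ is a Lipschitz retract of a neighborhood.
This covers nested strata, disjoint strata, and unions that are bi-Lipschitz images of finite polyhedra.
Applying $\pi_s$ to a segment shows that (R) implies $\gamma(r)\le(1+2L)r$ for $r\le1/L$.

The sensitivity of $\alpha$ to errors in the density is measured by the \emph{margins}
$$
\omega(x,t)=P(\{y\ne x:\tau(y)=\tau(x),\ |\rho(y)-\rho(x)|\le t\}),\qquad
\omega_s(t)=\sup_{x\in\K_s}\omega(x,t).
$$
We single out two cases, both for $t\le1/L$.
\begin{itemize}
\item[(M1)] $\omega_s(t)\le Lt$ for all $s$.
\item[(M2)] $\omega_1(t)\le L\sqrt t$, $\ \omega_2(t)\le Lt\log(1/t)$, and $\omega_s(t)\le Lt$ for the other $s$.
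\end{itemize}

\begin{remark}[Morse densities]\label{rm::morse}
Suppose that the atoms have distinct masses and that each $\rho_s|_{M_s}$, $s\geq1$, is a $C^4$ Morse function.
By the Morse lemma, $\rho_s$ is a nondegenerate quadratic form near each critical point, in suitable coordinates.
The image of Lebesgue measure on a ball of $\R^s$ under such a form has density $O(|v|^{-1/2})$ if $s=1$, $O(\log(2+1/|v|))$ if $s=2$, and $O(1)$ if $s\ge3$.
Hence (M2) holds for some $L$, and $\int\omega(x,t)\,dP(x)=O(t\log(1/t))$.
For a Morse density $p$ on $\R^d$, the same classical computation improves the level set bound $t^{d/(d+1)}$ in Theorem~3 of \citet{chen}, where $t=\|\hat p_n-p\|_\infty$, to $t\log(1/t)$ for $d=2$ and to $t$ for $d\ge3$.
\end{remark}

\subsection{Estimating the $\alpha$ function and the $\alpha$-tree}

Let $\cB$ be the class of Boolean combinations of at most $4d+3$ sets $\{q>0\}$, where each $q$ is a polynomial on $\R^d$ of degree at most $2\lceil\beta\rceil$.
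It has a finite VC dimension $v$.
Define
$$
d_\cB(P,Q)=\sup_{B\in\cB}\big|\sqrt{P(B)}-\sqrt{Q(B)}\big|,\qquad
\epsilon_n=\sqrt{8\log\{8(2n+1)^v\}/n}.
$$
Let $\hat P_n$ be the empirical measure of $n$ independent draws from $P$.
The relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem~5.1]{bbl} state that each of
$$
\sup_{B\in\cB}\frac{P(B)-\hat P_n(B)}{\sqrt{P(B)}}\qquad\text{and}\qquad\sup_{B\in\cB}\frac{\hat P_n(B)-P(B)}{\sqrt{\hat P_n(B)}}
$$
exceeds $\epsilon$ with probability at most $4(2n+1)^ve^{-n\epsilon^2/4}$.
So for $\epsilon\ge\epsilon_n$ the event $E=\{d_\cB(\hat P_n,P)\le\epsilon\}$ satisfies
\begin{equation}\label{eq::E}
\mathbb{P}(E)\ge1-e^{-n\epsilon^2/8}\ge 1-1/n.
\end{equation}

Fix $\epsilon\in[\epsilon_n,1)$.
Let $\hat L$ be the least integer such that some $Q\in\cP(\beta,\hat L)$ has $d_\cB(\hat P_n,Q)\le\epsilon$, and choose any such $Q$.
It exists because $\hat P_n$ itself belongs to one of the classes.
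The classes increase with $L$, so if $P\in\cP(\beta,L)$, then on $E$
\begin{equation}\label{eq::Q}
Q\in\cP(\beta,L),\qquad d_\cB(P,Q)\le2\epsilon .
\end{equation}
All our bounds hold on $E$ for every choice of $Q$. If the choice is not measurable, error probabilities are read as outer probabilities.
We mark the objects attached to $Q$ by a prime, as in $M'_s$, $\tau'$ and $\alpha'$.

The fitted strata may miss each other where the true ones touch, so we link points at a small scale. Put
$$
\delta_s=\epsilon^{\frac{2\beta}{2\beta+s}},\qquad w_s=\epsilon^{\frac{2(\beta+1)}{\beta+s}},\qquad \zeta=\log(1/\epsilon),\qquad\eta_s=\zeta^2w_s .
$$
These increase with $s$, and $\eta_s^{\beta\wedge1}\le\delta_s$ for small $\epsilon$.
When $\epsilon=\epsilon_n$ we have $\delta_s\asymp r_{n,s}$.
For $f\in\{\Lambda,\alpha\}$ we define three estimators.
\begin{itemize}
\item {\bf The function.} $\hat\alpha_n(x)=\sup\{\alpha'(y):y\in\K',\ \|x-y\|\le\eta_{\tau'(y)}\}$, or $0$ if there is no such $y$.
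\item {\bf The tree.} A \emph{chain} is a finite sequence in $\K'$ whose consecutive points $a,b$ satisfy $\|a-b\|\le\eta_{\max\{\tau'(a),\tau'(b)\}}$.
The tree $\hat T_f$ on $\K'$ has merge height $\hat m_f(x,y)=\sup\min_if'(x_i)$, where the supremum is over chains $(x_i)$ from $x$ to $y$. It is $-1$ if there is no chain.
\item {\bf The persistent homology.} For $A\subset\K'$ put $A^{[t]}=\bigcup_{x\in A}B(x,tw_{\tau'(x)})$, and let $\A'_\lambda=\{f'\ge\lambda\}$.
The family $\hat\V_{f,k}$ consists of the images of $H_k(\A'^{[\zeta]}_\lambda)\to H_k(\A'^{[\zeta^2]}_\lambda)$.
\end{itemize}
The estimators use $\beta$ and $\epsilon$. They do not use $L$, the dimensions present, or any of the moduli above.

\section{Singular Measures: Error Rates}\label{sec::rates}

From now on $P\in\cP(\beta,L)$, and $M_s=\emptyset$ for $s>D$.
The positive constants $c$ and $C$ depend only on $(d,\beta,L)$, and we assume that $\epsilon$ is smaller than such a constant.

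\subsection{Stability of the Strata}

All of our upper bounds rest on one deterministic statement.

\begin{thm}[Stability]\label{thm::stab}
Let $P,Q\in\cP(\beta,L)$ and $d_\cB(P,Q)\le2\epsilon$.
Then $M_0=M'_0$, and $M_s$ is empty if and only if $M'_s$ is.
For each nonempty $M_s$,
$$
{\sf Haus}(M_s,M'_s)\le Cw_s,\qquad\sup_{M_s\cup M'_s}|\rho_s-\rho'_s|\le C\delta_s,
$$
where ${\sf Haus}$ is the Hausdorff distance.
Moreover, if $x\in\K_s$, $x'\in\K'_s$ and $\|x-x'\|\le\eta_s$, then
\begin{equation}\label{eq::stab}
|\Lambda(x)-\Lambda'(x')|\le C\delta_s,\qquad|\alpha(x)-\alpha'(x')|\le C\delta_s+\omega(x,C\delta_s).
\end{equation}
\end{thm}

With $\epsilon=\epsilon_n$, each density is estimated at the rate it would have on a known manifold.
The bound holds up to the boundary and across the intersections, where the rescaled KDE is not even consistent.
The Hausdorff rate $(\log n/n)^{(\beta+1)/(\beta+s)}$ is the classical one for a smooth boundary \citep{mt}. For $\beta=1$ it is the rate of \citet{aal}.

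\subsection{Error Measurements}

We begin with the integrated errors, extending $\alpha$ by zero outside $\K$.

\begin{thm}[Integrated errors]\label{thm::L1}
Assume (S, P). Then on $E$,
$$
\int|\hat\alpha_n-\alpha|\,dP+\int|\hat\alpha_n-\alpha|\,dx\le C\delta_D+C\int\omega(x,C\delta_D)\,dP(x).
$$
\end{thm}

In the setting of Remark~\ref{rm::morse} we may take $\beta=4$, and the bound is $O((\log n/n)^{4/(D+8)}\log n)$.
Theorem~10 of \citet{chen} gives at best $(\log n/n)^{2/(d+4)}$, and only $(\log n/n)^{1/(d+2)}$ when strata of consecutive dimensions meet.

To treat both trees at once, put $\Omega_s(t)=t$ if $f=\Lambda$ and $\Omega_s(t)=t+\omega_s(t)$ if $f=\alpha$. Let
$$
e_1=\max_s\Omega_s(C\delta_s),\qquad e_2=\max_s\Omega_s\big(C\gamma(2\eta_s)^{\beta\wedge1}\big),
$$
where the maxima are over the nonempty strata.

\begin{thm}[Error of the tree]\label{thm::tree}
Assume (S, P) and let $f\in\{\Lambda,\alpha\}$.
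On $E$ there is a correspondence $R$ between $\K$ and $\K'$, which preserves dimension and moves points of $\K_s$ by at most $Cw_s$, such that for all $(x,x'),(y,y')\in R$,
\begin{equation}\label{eq::merge}
|f(x)-f'(x')|\le e_1,\qquad -e_1\le\hat m_f(x',y')-m_f(x,y)\le e_1+e_2 .
\end{equation}
In particular $d_M(\hat T_f,T_f)\le e_1+e_2$.
\end{thm}

Since $\gamma(r)\to0$, the estimator $\hat T_\Lambda$ is consistent at every $P$ in the model as $\epsilon\to0$. So is $\hat T_\alpha$, provided that the margins vanish at $0$.
Under (R) we have $\gamma(2\eta_s)^{\beta\wedge1}\le C\delta_s$, so $e_2$ obeys the same bound as $e_1$.

\begin{thm}[Error of the persistent homology]\label{thm::pers}
Assume (S, P, R) and let $f\in\{\Lambda,\alpha\}$.
Then on $E$, $d_I(\hat\V_{f,k},\V_{f,k})\le2e_1$ for all $k\ge0$.
\end{thm}

\subsection{Minimax Rates}

Let $\cP_D$ be the set of $P\in\cP(\beta,L)$ that satisfy (R) and have $M_s=\emptyset$ for $s>D$.
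We say that a minimax rate is \emph{at most} $a_n$ if, for large $n$, some estimator has loss at most $Ca_n$ with probability at least $1-1/n$ at every $P$ in the class.
It is \emph{at least} $a_n$ if, for large $n$, every estimator has loss at least $ca_n$ with probability at least $1/4$ at some $P$ in the class.

\begin{thm}[Minimax rates]\label{thm::minimax}
Let $\beta>0$ and $1\le D\le d$, and let $L$ be large enough in terms of $(d,\beta)$.
\begin{itemize}
\item[(i)] Over $\cP_D$, the minimax rate for $T_\Lambda$ is $r_{n,D}$. So is the rate for $\V_{\Lambda,k}$, for each $k<D$.
\item[(ii)] Over the members of $\cP_D$ that satisfy (M1), with $D\ge2$, the minimax rate for $T_\alpha$ is $r_{n,D}$.
\item[(iii)] Over the members of $\cP_D$ that satisfy (M2), the minimax rate for $T_\alpha$ is at least $\max\{r_{n,D},n^{-\frac\beta{4\beta+2}}\}$ and at most $\max\{r_{n,D},(\log n/n)^{\frac\beta{4\beta+2}}\}$.
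\end{itemize}
Parts (ii) and (iii) also hold for the persistent homology of $\alpha$ under the loss $\max_kd_I$.
The estimators of Section~\ref{sec::back} with $\epsilon=\epsilon_n$ attain all the upper bounds.
\end{thm}

Thus the ambient dimension does not enter the rates, and the singular components cost nothing in (i) and (ii).
Part (iii) has Morse-type margins.
There the bottleneck for $D<2\beta+2$ is the one-dimensional stratum, because near a mode on a curve an error $\delta$ in the density is an error $\sqrt\delta$ in $\alpha$.

\begin{remark}[The intersections must be controlled]
Let $d=1$. Put mass $1/2$ at $0$ and spread the rest uniformly on $[a,1]$.
The choices $a=0$ and $a=n^{-2}$ lie in a fixed class $\cP(\beta,L)$, and the total variation distance between the two sample laws tends to $0$.
Their trees are at distance at least $1$.
So (S, P) alone allow no uniform rate. \citet{ab} make a similar observation for the homology of the support.
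\end{remark}

\section{Singular Measures: Topology}\label{sec::top}

We first examine the KDE $\hat p_n(x)=(nh^d)^{-1}\sum_iK(\|x-X_i\|/h)$ and its ranking $\tilde\alpha_n(x)=\hat P_n(\{y:\hat p_n(y)\le\hat p_n(x)\})$.
Besides smoothness, Theorem~15 of \citet{chen} assumes that the densities are Morse functions and makes three further assumptions.
Assumption (A) allows only one topological event at each level.
Assumption (B) excludes local maxima on $\partial\K_s$.
Assumption (C) keeps critical points away from the strata of lower dimension.

\begin{prop}[Failure of the KDE]\label{prop::KDE}
Let $d=2$. Let $K\not\equiv0$ be continuous and non-increasing on $[0,\infty)$, with $K(1)=0=K(\infty)$.
There is a measure with smooth strata and smooth Morse densities that satisfies (A, B, C) and for which
$$
\mathbb{P}\big(T_{\tilde\alpha_n}\teq T_\alpha\big)\to0\qquad\text{whenever } h\to0\text{ and }nh^4\to\infty .
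$$
\end{prop}

The measure is the segment and disc of the introduction.
So that theorem does not hold as stated.
The step that fails is the third assertion of Lemma~13 there, which says that the KDE has no additional local modes.

We estimate the topology by simplifying $\hat T_\Lambda$ at a threshold $t>0$. Write $\hat m=\hat m_\Lambda$.
Call $x,y\in\K'$ \emph{separated} if $\hat m(x,y)<\min\{\Lambda'(x),\Lambda'(y)\}-t$, and choose a largest family $x'_1,\dots,x'_{\hat k}$ of pairwise separated points.
Compute $\hat\len(I)$ by \eqref{eq::len} with $\hat m$ and these points.
The estimator $\hat S_t$ consists of the singletons and the sets $I$ with $\hat\len(I)>t$, ordered by inclusion.
If there is no largest family, $\hat S_t$ is arbitrary.

\begin{thm}[Topological consistency]\label{thm::top}
Assume (S, P) for some $L$, and let $T_\Lambda$ be finite. Suppose that at least one of the following holds:
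\begin{itemize}
\item[(a)] $T_\Lambda$ is binary;
\item[(b)] $\gamma(r)=O(r^\theta)$ as $r\to0$, for some $\theta>0$.
\end{itemize}
Let $\epsilon\to0$ with $\epsilon\ge\epsilon_n$, and let $t=1/\log(1/\epsilon)$.
Then for all large $n$,
$$
\mathbb{P}\big(\hat S_t\teq T_\Lambda\big)\ge1-e^{-n\epsilon^2/8}.
$$
Under (F), the same bound holds with $T_\alpha$ in place of $T_\Lambda$.
\end{thm}

The Morse condition and (B) imply (F), and (A) makes the tree binary.
So Theorem~\ref{thm::top} covers the setting of \citet{chen}, and the choice $\epsilon^2=h^{d+4}$ gives the error probability claimed there.
The theorem also allows densities that are only H\"older continuous, degenerate critical points, modes on boundaries, and critical points on lower strata.
Under (b) it allows ties as well.

The next result gives the error probability for finite $n$.
Let $\cP_D(\Delta)$ consist of the $P\in\cP_D$ for which $T_\Lambda$ is finite and all edges have length at least $\Delta$.
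Let $\mathcal{R}_n(\Delta)$ be the minimax probability of a topological error over this class.

\begin{thm}[Optimal topological error]\label{thm::exponent}
Let $\beta,D,L$ be as in Theorem~\ref{thm::minimax}, let $n\ge C$ and $\Delta\le c$, and put $z=n\Delta^{2+D/\beta}$. Then
$$
e^{-Cz}\le\mathcal{R}_n(\Delta)\le e^{-cz}\quad\text{if }z\ge C\log n,\qquad\qquad
\mathcal{R}_n(\Delta)\ge1/4\quad\text{if }z\le c\log n .
$$
The upper bound is attained by $\hat S_{\Delta/2}$ with $\epsilon=c\Delta^{1+D/(2\beta)}$.
\end{thm}

Finally, one may ask whether Theorem~\ref{thm::top} holds with neither (a) nor (b). It does not, for any estimator.

\begin{thm}[Impossibility]\label{thm::baire}
Let $d=2$. No sequence of estimators $\hat S_n$ satisfies $\mathbb{P}(\hat S_n\teq T_\alpha)\to1$ at every $P$ that has $C^\infty$ strata, has $C^\infty$ Morse densities, and satisfies (F).
\end{thm}

The proof uses Baire's theorem, as in the classical results on the existence of consistent procedures \citep{lecam}.

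\section{Discussion}\label{sec::disc}

We have shown that a measure with several strata can be estimated stratum by stratum, with no loss in the density rates.
This gives minimax rates for its cluster tree and persistent homology, and the optimal error exponent for the topology of the tree.
Several questions remain open.
\begin{itemize}
\item {\bf Computation.} Our estimator searches over an infinite-dimensional class, and we do not give an efficient algorithm.
\item {\bf Adaptation.} The estimator adapts to $L$, to the dimensions and to the intersections. For the optimal rates it needs to know $\beta$.
\item {\bf Remaining gaps.} The bounds in Theorem~\ref{thm::minimax}(iii) differ by a logarithmic factor when $D\le2\beta+2$. We prove no lower bound for the integrated errors, nor for the dependence on $\gamma$ when (R) fails.
\item {\bf Less regular strata.} Different strata may meet arbitrarily, but each one is embedded and has no corners.
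\end{itemize}

\appendix
\section{Proofs}

We use the following consequences of (S, P) without comment.
Charts are bi-Lipschitz.
For $r\le c$ we have $P_s(B(y,r))\le Cr^s$ for all $y$, and $P_s(B(y,r))\ge cr^s$ for $y\in M_s$.
Hence $M_s$ meets at most $Cr^{-s}$ cubes of a grid of mesh $r$.
Also, for $f\in\{\Lambda,\alpha\}$,
\begin{equation}\label{eq::star}
a\in\K_s,\ y\in N_s\quad\Longrightarrow\quad f(y)\ge f(a)-\Omega_s(C\|y-a\|^{\beta\wedge1}).
\end{equation}
Indeed, if $\tau(y)<s$ then $f(y)\ge f(a)$. If $\tau(y)=s\ge1$ we use the H\"older continuity of $\rho_s$. Distinct atoms are more than $1/L$ apart, so for them the bound is trivial.

\begin{proof}[Proof of Lemma~\ref{lem::equiv}]
A cluster is the decreasing intersection of the compact clusters that contain it at lower levels.
So finitely many disjoint clusters of $\Lambda$ stay disjoint when their levels are lowered slightly.
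A maximizer of $\Lambda$ on an enlarged cluster lies strictly above the new level, so the cluster contains a neighborhood of it in its stratum.
The maximizer is therefore an atom or a local maximum counted in (F). Thus $T_\Lambda$ is finite.

Let $F(u)=P(\Lambda\le u)$.
Since $F$ is non-decreasing and right-continuous, every cluster of $\alpha=F\circ\Lambda$ is a cluster of $\Lambda$, and $m_\alpha=F(m_\Lambda)$ whenever $m_\Lambda\ge0$.
It remains to show that no edge of $T_\Lambda$ collapses.
Let $b>a\ge0$ be the two terms of \eqref{eq::len} for an edge $I$, and suppose that $F(a)=F(b)$.
The set $\{a<\Lambda<b\}$ is null and meets each $\K_s$ in a relatively open set, so it is empty.
Every point of $\{\Lambda=a\}$ is then an atom or a local maximum, so this set is finite.
Hence the components of the compact set $\{\Lambda\ge b\}$ are also components of $\{\Lambda\ge a\}$.
This is impossible, because a leaf outside $I$ merges with $I$ at level $a$.
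\end{proof}

The proof of Theorem~\ref{thm::stab} needs two lemmas.
The first says that a smooth function cannot be large on a small ball without being large on a fixed fraction of it.

\begin{lem}\label{lem::poly}
Let $V_0\subset V$ be balls in $\R^s$ with radii $r/4$ and $r$.
Suppose that $|f-q|\le Ar^b$ on $V$, where $q$ is a polynomial of degree less than $b$, and put $\sigma=\sup_V|f|$.
There is a constant $C=C(s,b)$ such that the following hold.
\begin{itemize}
\item[(i)] If $\sigma\ge CAr^b$, then $V_0$ contains a ball of radius $r/C$ on which $f$ has constant sign and $|f|\ge\sigma/C$.
\item[(ii)] If also $\|\nabla f-\nabla q\|\le Ar^{b-1}$ on $V$, then $\|\nabla f\|\le C(\sigma+Ar^b)/r$ on $V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V_1$ be the ball of radius $r/8$ concentric with $V_0$. The concentric ball of radius $2r$ contains $V$.
By scaling and the equivalence of norms on a space of polynomials, $\sup_V(|q|+r\|\nabla q\|)\le C\sup_{V_1}|q|$.
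This gives (ii). For (i), take a small ball around a maximizer of $|q|$ on $V_1$.
\end{proof}

The second lemma separates the dimensions.
Call a set \emph{simple} if it is an intersection of at most $2d+1$ sets $\{q>0\}$ or $\{q\ge0\}$ with $\deg q\le2\lceil\beta\rceil$.

\begin{lem}[Separation of dimensions]\label{lem::sep}
In the setting of Theorem~\ref{thm::stab}, let $s\ge1$, $h\le c$ and $\epsilon^2\le h^{s+\beta}$.
Then every simple set $S$ contained in a ball of radius $h$ satisfies
$$
|P_s(S)-Q_s(S)|\le C\Big(h^{s+\beta}+\epsilon\sqrt{\min\{P_s(S),Q_s(S)\}}\Big).
$$
\end{lem}

\begin{proof}
Let $B$ be the ball and put $w=h^{\beta+1}$.
If $M_j$ misses $B$, let $U_j=\emptyset$.
Otherwise take the chart $\Psi$ at a point of $M_j\cap B$, and let $\bar\Psi$ be its Taylor polynomial of degree $\lceil\beta\rceil$ at that point.
Then $\|\Psi-\bar\Psi\|\le C_1w$ on $B$.
Writing $\perp$ for the last $d-j$ coordinates, define the tube
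$$
U_j=\{y\in B:\|\bar\Psi^\perp(y)\|^2\le C_1^2w^2\}.
$$
It contains $M_j\cap B$ and is contained in $\{y\in B:\|\Psi^\perp(y)\|\le2C_1w\}$.
So it is covered by $C(h/w)^j$ balls of radius $w$.
Define $U'_j$ in the same way from $Q$. For $i>j$ it follows that
\begin{equation}\label{eq::tube}
(P_i+Q_i)(U_j\cup U'_j)\le Ch^jw^{i-j}.
\end{equation}
Now let
$$
S^*=S\cap(U_s\cup U'_s)\setminus\bigcup_{j<s}(U_j\cup U'_j).
$$
This set belongs to $\cB$, and it misses all strata of dimension below $s$.
By \eqref{eq::tube}, the strata of dimension above $s$ give it mass at most $Ch^sw$.
Again by \eqref{eq::tube}, removing the lower tubes costs $P_s$ and $Q_s$ at most $Ch^{s-1}w=Ch^{s+\beta}$.
Hence $|P(S^*)-P_s(S)|\le Ch^{s+\beta}$, and likewise for $Q$.
Finally, $d_\cB(P,Q)\le2\epsilon$ gives
$$
|P(S^*)-Q(S^*)|\le4\epsilon\sqrt{\min\{P(S^*),Q(S^*)\}}+4\epsilon^2,
$$
and the claim follows because $\epsilon^2\le h^{s+\beta}$.
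\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::stab}]
Singletons belong to $\cB$, so $|P(\{x\})-Q(\{x\})|\le4\epsilon$ for all $x$.
Atoms have mass at least $1/L$, so $M_0=M'_0$ and $|\rho_0-\rho'_0|\le4\delta_0$ on $M_0$.

Fix $s\ge1$ and write $M=M_s$, $M'=M'_s$.
In Parts 1--3, $h\le c$ is any number with $\epsilon^2\le h^{s+\beta}$, and $w=h^{\beta+1}$.
These parts use only the following case of Lemma~\ref{lem::sep}:
\begin{equation}\label{eq::null}
\text{if a simple subset of $B(x,h)$ misses one of $M,M'$, its $(P_s+Q_s)$-mass is at most $Ch^{s+\beta}$.}
\end{equation}

{\bf Part 1: A common parametrization.}
Let $x\in M$. Since $P_s(B(x,h))\ge ch^s$, \eqref{eq::null} shows that $M'$ meets $B(x,h)$.
By symmetry, $M$ and $M'$ are both empty or both nonempty.
Let $\Psi$ be the chart of $M$ at $x$, and let $\Psi'$ be the chart of $M'$ at a point of $B(x,h)$.
Let $\bar\Psi,\bar\Psi'$ be their Taylor polynomials, as in Lemma~\ref{lem::sep}.
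For $u\in\R^s$ define
$$
\Phi(u)=\Psi^{-1}(u,0),\qquad(g(u),\nu(u))=\Psi'(\Phi(u))\in\R^s\times\R^{d-s},\qquad\Phi'(u)=\Psi'^{-1}(g(u),0).
$$
The gradients of all these maps have bounded $\|\cdot\|_\beta$ norms.
Write $x=\Phi(u^0)$ and $V=B(u^0,r)$, where $r=ch$ is so small that $\Phi(V)\subset B(x,h/2)$.
Let $V_0=B(u^0+(r/2)\mathbf{e}_1,r/4)$. Then $u_1\ge r/4$ on $V_0$, so $\Phi(V_0)\subset M$.

The simple set $\{y\in B(x,h):\|\bar\Psi'^\perp(y)\|>C_1w\}$ misses $M'$.
It contains $\Phi(u)$ whenever $u\in V$ and $\|\nu(u)\|>2C_1w$.
By \eqref{eq::null}, the points $u\in V_0$ with this property have volume at most $Ch^{s+\beta}$, which is less than the volume of a ball of radius $ch$.
Lemma~\ref{lem::poly}(i) with $b=\beta+1$, applied to each coordinate, gives $\|\nu\|\le Cw$ on $V$.
With Lemma~\ref{lem::poly}(ii) we obtain
\begin{equation}\label{eq::close}
\|\Phi-\Phi'\|\le Cw,\qquad\|\nabla\Phi-\nabla\Phi'\|\le Ch^\beta\qquad\text{on }V.
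\end{equation}
In particular $\Phi'$ and $g$ are bi-Lipschitz on $V$, and $\Phi'(V)\subset B(x,h)$.
For $u\in V$, we have $\Phi(u)\in M$ exactly when $u_1\ge0$, and $\Phi'(u)\in M'$ exactly when $g_1(u)\ge0$.

{\bf Part 2: The boundaries.}
The simple set $\{y\in B(x,h):\bar\Psi'_1(y)<-C_1w\}$ misses $M'$ and contains $\Phi(u)$ whenever $g_1(u)<-2C_1w$.
The simple set $\{y\in B(x,h):\bar\Psi_1(y)<-C_1w\}$ misses $M$. By \eqref{eq::close} it contains $\Phi'(u)$ whenever $u_1<-C_2w$, for a suitable $C_2\ge2C_1$.
So by \eqref{eq::null} the sets
$$
W_1=\{u\in V:u_1\ge0,\ g_1(u)<-C_2w\},\qquad W_2=\{u\in V:u_1<-C_2w,\ g_1(u)\ge0\}
$$
have volume at most $Ch^{s-1}w$.

Suppose that $x\in\partial M$, so that $u^0_1=0$.
Let $\sigma$ be the supremum of $|g_1|$ over the $(s-1)$-dimensional ball $\{u_1=0,\ \|u-u^0\|\le r/2\}$.
If $\sigma/w$ exceeds a large constant, Lemma~\ref{lem::poly}(i) gives a sub-ball of radius $ch$ on which $g_1$ has constant sign and $|g_1|\ge c\sigma$. For $s=1$ this is trivial.
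Since $g_1$ is Lipschitz, the same holds with a smaller $c$ on the slab $|u_1|\le c\min\{\sigma,h\}$ over that sub-ball.
According to the sign, $W_1$ or $W_2$ then has volume at least $ch^{s-1}(c\min\{\sigma,h\}-C_2w)$.
As $w/h$ is small, this forces $\sigma\le Cw$.
The point $\Psi'^{-1}(0,g_2(u^0),\dots,g_s(u^0),0)$ is thus a point of $\partial M'$ within $Cw$ of $x$.
By symmetry, every point of $\partial M'$ is also within $Cw$ of $\partial M$.

{\bf Part 3: The Hausdorff distance.}
Let $x\in M$ be arbitrary again.
If $u\in V$ and $g_1(u)=0$, then $\Phi'(u)\in\partial M'$. Part 2 and \eqref{eq::close} then give $|u_1|\le C_3w$.
So $g_1$ has constant sign on the convex set $V\cap\{u_1>C_3w\}$, which contains $V_0$.
Because $g$ is bi-Lipschitz, $\{u\in V:|g_1(u)|\le C_2w\}$ has volume at most $Ch^{s-1}w$, and so does $W_1$.
These two sets cannot cover $V_0$, so the sign is positive.
Hence $\Phi'(V_0)\subset M'$, and $\Phi'(u^0+2C_3w\mathbf{e}_1)$ is a point of $M'$ within $Cw$ of $x$.
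Taking $h=\epsilon^{2/(\beta+s)}$ and using symmetry, we get ${\sf Haus}(M,M')\le Cw_s$.

{\bf Part 4: The densities.}
Now take $h=\epsilon^{2/(2\beta+s)}$, so that $h^\beta=\delta_s$. Parts 1--3 apply to this $h$ too.
Since $P_s(S)\le Ch^s$, Lemma~\ref{lem::sep} gives
\begin{equation}\label{eq::simple}
|P_s(S)-Q_s(S)|\le Ch^{s+\beta}
\end{equation}
for every simple $S$ in a ball of radius $h$.
Let $G=(\rho_s-\rho'_s)\circ\Phi$ and $\sigma=\sup_V|G|$.
Suppose that $\sigma/h^\beta$ exceeds a large constant.
By Lemma~\ref{lem::poly}(i) with $b=\beta$, there is a ball $V_1=B(u^1,ch)\subset V_0$ on which $G$ has constant sign and $|G|\ge c\sigma$.

Let $\psi(y)=(1-\|y-\Phi(u^1)\|/(c'h))_+$.
The map $g$ is bi-Lipschitz between $s$-dimensional domains, so by invariance of domain $g(V_1)$ contains a ball of radius $ch$ around $g(u^1)$.
For small $c'$, the support of $\psi$ therefore meets $M$ only in $\Phi(V_1)$ and meets $M'$ only in $\Phi'(V_1)$.
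The level sets of $\psi$ are balls, so \eqref{eq::simple} and the area formula give
$$
\left|\int_{V_1}(\psi\rho_s)\circ\Phi\cdot J\Phi\,du-\int_{V_1}(\psi\rho'_s)\circ\Phi'\cdot J\Phi'\,du\right|\le Ch^{s+\beta},
$$
where $J$ denotes the Jacobian.
By \eqref{eq::close}, replacing $\Phi'$ by $\Phi$ in the second integrand changes it by at most $C(w/h+w^{\beta\wedge1}+h^\beta)\le Ch^\beta$.
Thus
$$
c\sigma h^s\le\left|\int_{V_1}\psi\circ\Phi\cdot G\cdot J\Phi\,du\right|\le Ch^{s+\beta}.
$$
So $\sigma\le C\delta_s$ in every case, and in particular $|\rho_s(x)-\rho'_s(x)|\le C\delta_s$.
By symmetry this holds on $M\cup M'$.

{\bf Part 5: The ranks.}
Keep $h$ as in Part 4, and partition $\R^d$ into half-open cubes of diameter $h$.
At most $Ch^{-s}$ of them meet $M'$.
On such a cube let $q$ be a Taylor polynomial of $\rho'_s$, with $|q-\rho'_s|\le C_4\delta_s$, and let $S$ be the part of the cube where $q\ge\lambda-C_4\delta_s$.
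The simple set $S$ contains every point of the cube where $\rho'_s\ge\lambda$. By Part 4, $\rho_s\ge\lambda-C\delta_s$ on $S\cap M$.
Summing \eqref{eq::simple} over the cubes gives, for all $\lambda$,
\begin{equation}\label{eq::levels}
Q_s(\rho'_s\ge\lambda)\le P_s(\rho_s\ge\lambda-C\delta_s)+C\delta_s .
\end{equation}
The same holds with $P$ and $Q$ exchanged.
Taking $\lambda=0$ shows that $|P_s(\R^d)-Q_s(\R^d)|\le C\delta_s$. This is also true for $s=0$, because there are at most $L$ atoms.

Let $x\in\K_s$ and $x'\in\K'_s$ with $\|x-x'\|\le\eta_s$.
As $\eta_s^{\beta\wedge1}\le\delta_s$, we have $|\rho(x)-\rho'(x')|\le C\delta_s$, which is the bound for $\Lambda$.
For $\alpha$ we use
$$
1-\alpha(x)=\sum_{j<s}P_j(\R^d)+P_s(\rho_s>\rho(x))
$$
and the same formula for $Q$.
The sums differ by at most $C\delta_s$.
For $s\ge1$, \eqref{eq::levels} and its mirror image place $Q_s(\rho'_s>\rho'(x'))$ between $P_s(\rho_s>\rho(x)+C\delta_s)-C\delta_s$ and $P_s(\rho_s\ge\rho(x)-C\delta_s)+C\delta_s$. This proves \eqref{eq::stab}.
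For $s=0$ we have $x=x'$. Only the other atoms with mass within $C\delta_0$ of $\rho(x)$ can change their order relative to $x$, and \eqref{eq::stab} follows again.
\end{proof}

In the next three proofs we work on $E$, where \eqref{eq::Q} holds.
Since $\K_s$ and $\K'_s$ are dense in $M_s$ and $M'_s$, Theorem~\ref{thm::stab} gives a constant $C_*$ such that
$$
R=\bigcup_s\{(x,x')\in\K_s\times\K'_s:\|x-x'\|\le C_*w_s\}
$$
is a correspondence.
We call related points \emph{partners}. For small $\epsilon$ we have $2C_*+1\le\zeta$, and \eqref{eq::stab} shows that partners satisfy $|f(x)-f'(x')|\le e_1$.

\begin{proof}[Proof of Theorem~\ref{thm::L1}]
Call $x\in\K_s$ \emph{good} if $s=0$ or $d(x,N_{s-1})>2\eta_{s-1}$.
For a good $x$, no point of $N'_{s-1}$ enters the supremum that defines $\hat\alpha_n(x)$, while a partner of $x$ does.
Points of higher dimension have no larger rank.
So the supremum may be taken over $\K'_s\cap B(x,\eta_s)$, and \eqref{eq::stab} gives $|\hat\alpha_n(x)-\alpha(x)|\le C\delta_D+\omega(x,C\delta_D)$.
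The set $N_{s-1}$ is covered by $C\eta_{s-1}^{1-s}$ balls of radius $\eta_{s-1}$. So the points of $\K_s$ that are not good have mass at most $C\eta_{s-1}\le C\delta_D$.
This bounds the first integral.

On $M_d$, Lebesgue measure is at most $L\cdot P$.
Outside $M_d$, the integrand vanishes except within $2\eta_D$ of $N_{d-1}\cup\partial M_d$, and this region has volume at most $C\eta_D$.
This bounds the second integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::tree}]
{\bf Lower bound.}
We may assume that $\lambda=m_f(x,y)\ge0$.
The cluster containing $x$ and $y$ at this level is connected, so it contains a sequence from $x$ to $y$ with steps at most $w_0$.
Replace its points by partners, using $x'$ and $y'$ at the ends.
A step whose larger dimension is $s$ now has length at most $w_0+2C_*w_s\le\eta_s$.
We obtain a chain on which $f'\ge\lambda-e_1$.

{\bf Upper bound.}
Take a chain from $x'$ to $y'$ on which $f'\ge\lambda$, and replace its points by partners, using $x$ and $y$ at the ends.
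Consecutive points $a,b$, named so that $s=\tau(a)\ge\tau(b)$, lie in $N_s$ at distance at most $2\eta_s$.
So they lie in a connected subset of $N_s$ of diameter at most $\gamma(2\eta_s)$.
On that set $f\ge f(a)-e_2\ge\lambda-e_1-e_2$, by \eqref{eq::star}.
The union of these sets is connected, so $m_f(x,y)\ge\lambda-e_1-e_2$.
If there is no chain, or if $\gamma(2\eta_s)$ is infinite, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::pers}]
For $A\subset\K$ define $A^{[t]}$ in the same way as in $\K'$, with $\tau$ in place of $\tau'$. Write $e=e_1$. Passing to partners gives
\begin{equation}\label{eq::incl}
\A_\lambda^{[t]}\subset\A'^{[t+C_*]}_{\lambda-e},\qquad\A'^{[t]}_\lambda\subset\A^{[t+C_*]}_{\lambda-e}.
\end{equation}

{\bf Part 1: A retraction that respects all strata.}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
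For $0<t\le2\zeta^2$ put $t_s=(1+2L)^stw_s$ and
$$
\phi_{s,t}(y)=y+\chi\big(d(y,N_s)/t_s\big)(\pi_s(y)-y),\qquad\varrho_t=\phi_{d,t}\circ\dots\circ\phi_{0,t}.
$$
Here $\phi_{s,t}$ is the identity if $N_s=\emptyset$, and $\varrho_0$ is the identity.
The map $\phi_{s,t}$ moves $y$ by at most $L\min\{2t_s,d(y,N_s)\}$.
So $\varrho_t(y)$ is continuous in $(t,y)$. Since the $N_s$ are nested, we have for every $s$
\begin{equation}\label{eq::move}
\|\varrho_t(y)-y\|\le C\big(tw_s+d(y,N_s)\big).
\end{equation}
If $d(y,N_s)\le tw_s$, the first $s$ maps move $y$ by at most $t_s-tw_s$.
Then $\phi_{s,t}$ sends it into $N_s$, and the later maps fix it.
Combining this with \eqref{eq::move}, \eqref{eq::star} and $\eta_s^{\beta\wedge1}\le\delta_s$, and enlarging the constant in $e$, we get
\begin{equation}\label{eq::retract}
\varrho_t(\A_\lambda^{[t]})\subset\A_{\lambda-e}\qquad\text{for }0\le t\le2\zeta^2 .
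\end{equation}

{\bf Part 2: The interleaving.}
Write $\hat V_\lambda$ for the members of $\hat\V_{f,k}$.
The inclusion $\A_\lambda\subset\A'^{[\zeta]}_{\lambda-e}$ induces a map $H_k(\A_\lambda)\to\hat V_{\lambda-e}$.
By \eqref{eq::incl} and \eqref{eq::retract}, $\varrho_{2\zeta^2}$ sends $\A'^{[\zeta^2]}_\lambda$ into $\A_{\lambda-2e}$, so it induces a map $\hat V_\lambda\to H_k(\A_{\lambda-2e})$.
Both maps commute with the structure maps, and both compositions are induced by $\varrho_{2\zeta^2}$.

On $\A_\lambda$, the family $\varrho_t$ is a homotopy inside $\A_{\lambda-e}$ from the inclusion to $\varrho_{2\zeta^2}$. So the first composition is a structure map.
A class of $\hat V_\lambda$ is carried by a cycle in $\A'^{[\zeta]}_\lambda\subset\A^{[2\zeta]}_{\lambda-e}$.
For $t\le2\zeta$, \eqref{eq::move} shows that $\varrho_t$ keeps this cycle inside $\A'^{[C\zeta]}_\lambda\subset\A'^{[\zeta^2]}_\lambda$.
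For $2\zeta\le t\le2\zeta^2$, \eqref{eq::retract} shows that $\varrho_t$ sends it into $\A_{\lambda-2e}\subset\A'^{[\zeta^2]}_{\lambda-3e}$.
So the second composition is a structure map too, and the two families are $2e$-interleaved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::minimax}]
The upper bounds follow from \eqref{eq::E} and Theorems~\ref{thm::tree} and~\ref{thm::pers}.
For (iii), note that $\delta_2\log(1/\delta_2)\le\sqrt{\delta_1}$ for small $\epsilon$.

For the lower bounds we use the standard method of many alternatives \citep[Chapter~2]{tsybakov}.
Let $P^{(0)}$ have a density $p\ge c$ on a subset of $\R^D\times\{0\}$.
Let $\varphi_1,\dots,\varphi_N\ge0$ have disjoint supports and satisfy $\int\varphi_j^2\le Ch^{2\beta+D}$, and let $P^{(j)}$ have density $(p+\varphi_j)/(1+\int\varphi_j)$.
The integral of $dP^{(i)}dP^{(j)}/dP^{(0)}$ is at most $1$ for $i\ne j$, and at most $1+Ch^{2\beta+D}$ for $i=j$.
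So the $\chi^2$ divergence between the average of the $n$-sample laws of $P^{(1)},\dots,P^{(N)}$ and that of $P^{(0)}$ is at most
\begin{equation}\label{eq::chi}
\big(\exp\{Cnh^{2\beta+D}\}-1\big)/N .
\end{equation}
If \eqref{eq::chi} is at most $1$, every test of $P^{(0)}$ against $\{P^{(1)},\dots,P^{(N)}\}$ errs with probability at least $1/4$ under one of these measures.
It then suffices to bound from below the distance between the target at $P^{(0)}$ and the target at each $P^{(j)}$.
All the measures below belong to $\cP_D$ when $L$ is large.

{\bf Case (i).}
Let $P^{(0)}$ be uniform on the unit ball of $\R^D$, and fix $k<D$.
Let $\varphi$ be a smooth function with values in $[0,1]$ and compact support, whose level sets $\{\varphi\ge a\}$, $0<a<1$, are tubular neighborhoods of one round $k$-sphere.
Put $\varphi_j(u)=h^\beta\varphi((u-u^j)/h)$, with $N\asymp h^{-D}$ disjoint supports inside the ball.
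With $h^{2\beta+D}=c\log n/n$, \eqref{eq::chi} tends to $0$.

Under $P^{(j)}$, the level sets of $\Lambda$ retract onto a $k$-sphere over an interval of levels of length at least $ch^\beta$.
Under $P^{(0)}$ they are empty or convex.
Comparing the ranks of the structure maps gives $d_I\ge ch^\beta$ in degree $k$.
For $k=0$ the sphere consists of two points. The tree of $P^{(j)}$ then has two leaf edges of length at least $ch^\beta$, while the merge height of $P^{(0)}$ is constant. So $d_M\ge ch^\beta$.

{\bf Case (ii).}
The support will have two components. Let $b$ be the smaller of the maxima of $\alpha$ on them.
Then $b=\sup\{\min(\alpha(x),\alpha(y)):m_\alpha(x,y)=-1\}$.
It is also the highest level at which $H_0(\A_\lambda)\to H_0(\K)$ has rank two.
So a change in $b$ is a lower bound for both $d_M$ and $d_I$.

Take the unit balls of $\R^D$ centered at $0$ and at $3\mathbf{e}_1$.
Put $p=c_0(2+\|u\|^2)$ on the first and $p=c_0u_1$ on the second, where $c_0$ normalizes $p$.
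Let $\psi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.
On the first ball let
$$
\varphi_j(u)=h^\beta\,\psi\Big(\frac{1-\|u\|}h\Big)\,\psi\Big(\frac{\|u/\|u\|-\theta_j\|^2}{h^2}\Big),
$$
where the $\theta_j$ are $N\asymp h^{1-D}$ points of the unit sphere that are $3h$ apart.
Along each ray of the first ball, every density increases at rate at least $c_0/2$ as a function of $\|u\|^2$. Since $D\ge2$, (M1) holds.

The maximum of $p+\varphi_j$ on the first ball is $3c_0+h^\beta$, while that of $p$ is $3c_0$.
Now $1-b$ is the mass of the part of the second ball where the density exceeds this maximum.
So it drops by at least $ch^\beta$ from $P^{(0)}$ to $P^{(j)}$.
We again take $h^{2\beta+D}=c\log n/n$.

{\bf Case (iii).}
For $D\ge2$ the bound $r_{n,D}$ follows from Case (ii), and for $D=1$ it is smaller than the other term.
For the other term we use one-dimensional measures and $N=1$.
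Put $p=c_0(2+u)$ on $[-1,1]$ and $p=3c_0+h^\beta-c_0(u-3)^2$ on $[2,4]$, where $c_0$ normalizes $p$.
Let $\varphi_1(u)=h^\beta\psi((1-u)/h)$ on $[-1,1]$.
Both measures have Morse densities and satisfy (M2).
Under $P^{(1)}$ the two maxima are equal, so $b=1$. Under $P^{(0)}$ we have $b\le1-ch^{\beta/2}$.
With $h^{2\beta+1}=c/n$, \eqref{eq::chi} is at most $1$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::KDE}]
Let $c_1=\int_\R K(|u|)\,du$, $c_2=\int_{\R^2}K(\|y\|)\,dy$ and $a=\min\{1,c_2/(2c_1)\}$.
Let $M_1=[-1/2,1/2]\times\{0\}$, and let $M_2$ be the unit disc centered at $(1,0)$. Put
$$
\rho_1(u)=b\{1-a(u+1/4)^2\},\qquad\rho_2(x)=b\{2-\|x-(1,0)\|^2\},
$$
where $b$ normalizes the total mass.
The only critical points are the modes $(-1/4,0)$ and $(1,0)$, and the only merge occurs at $(1/2,0)$.
Assumptions (A, B, C) hold, and $T_\alpha$ has two leaves.

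Let $p_h=\mathbb{E}\hat p_n$.
The level sets of the kernel are discs, which form a VC class. So $\|\hat p_n-p_h\|_\infty=O_P(h^{-2}n^{-1/2})=o_P(1)$.
Put $p_*=c_1\rho_1(0)/h$ and $\kappa=c_1ab/2$, and note that $\kappa\le c_2b/4$.
Consider points $(u,v)$ of the rectangle $G_1=[-h,2h]\times[-h,h]$.
\begin{itemize}
\item The segment contributes $p_*-\kappa u/h+O(h)$ to $p_h(u,0)$. It contributes no more than that to $p_h(u,v)$, and nothing when $|v|=h$.
\item The disc contributes at most $c_2b+O(h)$. It contributes $c_2b+O(h)$ when $v=0$ and $u\ge h$, and nothing when $u=-h$.
\end{itemize}
So, up to $O(h)$, we have $p_h\ge p_*+c_2b-5\kappa/4$ on $J_1=[h,5h/4]\times\{0\}$, while $p_h\le p_*+\kappa$ on the left side of $G_1$ and $p_h\le p_*+c_2b-2\kappa$ on its right side.
On the top and the bottom, $p_h=O(1)$.
Hence $\min_{J_1}p_h-\max_{\partial G_1}p_h$ is bounded away from $0$ for small $h$.

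The same is true for the disc $G_2$ of radius $1/8$ around $(-1/4,0)$, with $J_2=[-5/16,-3/16]\times\{0\}$.
It is also true for the disc $G_3$ of radius $1/4$ around $(1,0)$, with $J_3$ the concentric disc of radius $1/8$.
Since $nh\to\infty$, with probability tending to $1$ each $J_i$ contains an observation $X$ with $\hat p_n(X)>\max_{\partial G_i}\hat p_n$.
Then $\tilde\alpha_n\le\tilde\alpha_n(X)-1/n$ on $\partial G_i$, so the cluster of $X$ at level $\tilde\alpha_n(X)$ lies inside $G_i$.
Thus $T_{\tilde\alpha_n}$ has three disjoint clusters, and it is not equivalent to $T_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::top}]
Work on $E$ with $f=\Lambda$, and write $m=m_\Lambda$.
Let $z_1,\dots,z_k$ be the leaves and let $\Delta$ be the least length of an edge. Put $e=2e_1+e_2$.
We first show that if
\begin{equation}\label{eq::cond}
2e_1\le t\qquad\text{and}\qquad t+e<\Delta,
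\end{equation}
then $\hat k=k$, and after relabeling $|\hat\len(I)-\len(I)|\le e$ for all $I$ with $|I|\ge2$.

Take any pairwise separated points $x'_i$, with partners $x_i$.
By \eqref{eq::merge}, for $i\ne j$,
$$
m(x_i,x_j)<\min\{\Lambda(x_i),\Lambda(x_j)\}-t+2e_1\le\min\{\Lambda(x_i),\Lambda(x_j)\}.
$$
So the clusters of the $x_i$ at the levels $\Lambda(x_i)$ are disjoint, and there are at most $k$ of them.
Conversely, $m(z_i,z_j)\le\min\{\Lambda(z_i),\Lambda(z_j)\}-\Delta$ for $i\ne j$. By \eqref{eq::merge} and \eqref{eq::cond}, partners of the leaves are pairwise separated.
Hence $\hat k=k$.
For the chosen family, each of the $k$ disjoint clusters contains exactly one leaf, which we label $z_i$.
Then $m(x_i,x_j)=m(z_i,z_j)$ for $i\ne j$.
When $|I|\ge2$, only such pairs matter in \eqref{eq::len}, so the claim follows from \eqref{eq::merge}.

Under \eqref{eq::cond}, every edge of $T_\Lambda$ therefore belongs to $\hat S_t$.
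A set $I$ that is not an edge has $|I|\geq2$ and $\len(I)\le0$, and it is rejected as soon as $\len(I)+e\le t$.

Now $t=1/\log(1/\epsilon)\to0$, $e_1=o(t)$ and $e_2\to0$. So \eqref{eq::cond} holds for large $n$.
Under (b) we also have $e_2=o(t)$, and every non-edge is rejected.
Under (a), the finitely many $I$ with $\len(I)<0$ are rejected for large $n$, since $e\to0$.
Suppose that $\len(I)=0$, and let $i\ne j$ attain the minimum in \eqref{eq::len}.
If this minimum were nonnegative, then $z_i$, $z_j$ and a leaf outside $I$ attaining the maximum would have equal pairwise merge heights, contrary to (a).
So the minimum is $-1$.
Once $e<1$, \eqref{eq::merge} gives $\hat m(x'_i,x'_j)<0$, which means that $\hat m(x'_i,x'_j)=-1$ and $\hat\len(I)\le0$.

Thus $\hat S_t\teq T_\Lambda$ on $E$ for large $n$.
The theorem follows from \eqref{eq::E} and Lemma~\ref{lem::equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::exponent}]
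{\bf Upper bound.}
Under (R) we have $e=2e_1+e_2\le C\delta_D$.
Taking $\epsilon=c\Delta^{1+D/(2\beta)}$ with $c$ small gives $e\le\Delta/4$.
With $t=\Delta/2$, both \eqref{eq::cond} and $e\le t$ hold, so the previous proof gives $\hat S_t\teq T_\Lambda$ on $E$.
If $z\ge C\log n$, then $\epsilon\ge\epsilon_n$, and \eqref{eq::E} gives the bound.

{\bf Lower bounds.}
Use Case (i) in the proof of Theorem~\ref{thm::minimax}, with $k=0$ and $h=(C\Delta)^{1/\beta}$.
All the measures lie in $\cP_D(\Delta)$. The tree of $P^{(0)}$ has one edge, and the others have three.
If $z\le c\log n$ with $c$ small, then \eqref{eq::chi} is at most $1$, so $\mathcal{R}_n(\Delta)\ge1/4$.
For any $z$, the Kullback--Leibler divergence between the $n$-sample laws of $P^{(1)}$ and $P^{(0)}$ is at most $Cz$.
The two error probabilities of any test sum to at least $\frac12e^{-{\rm KL}}$ \citep[Lemma~2.6]{tsybakov}.
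Hence $\mathcal{R}_n(\Delta)\ge\frac14e^{-Cz}$, and the factor $\frac14$ is absorbed in $C$ when $z\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::baire}]
Let $M_0=\{(0,-\sqrt2)\}$ and $M_1=[0,2]\times\{1\}$.
Put $y_j=(1-2^{-j},1)$ for $j\ge1$ and $y_\infty=(1,1)$.
Every closed set is the zero set of a smooth nonnegative function.
So there is a smooth function $R_0>0$ of the polar angle such that the domain $\{\|x\|\le R_0\}$ meets $M_1$ exactly in the points $y_j$ and $y_\infty$, and contains $M_0$ in its interior.

Choose smooth functions $\varphi_j\ge0$ of the angle, supported in disjoint small arcs, with $\varphi_j$ positive at the angle of $y_j$ and zero at the angle of $y_\infty$.
Take them so small that $\sum_j\varphi_j$ converges in $C^\infty$ and stays below $R_0/2$.
For $a\in[0,1]^{\mathbb{N}}$ let
$$
M_2(a)=\Big\{\|x\|\le R_0-\sum_ja_j\varphi_j\Big\}.
$$
Let $P_a$ be the probability measure on these strata with $(\rho_0,\rho_1,\rho_2)$ proportional to $(1,\ 2-(x_1-1)^2,\ C_0-\|x\|^2)$, where $C_0>\max R_0^2$.
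It satisfies the hypotheses of the theorem, and $a\mapsto P_a$ is continuous in total variation for the product topology.

The tree has three leaves, namely the atom, the mode of $\rho_1$, and the origin.
The level sets of $\rho_2$ are the star-shaped sets $M_2(a)\cap B(0,r)$.
They reach the atom at $r=\sqrt2$.
They reach the segment at $r=\|y_\infty\|=\sqrt2$ if all $a_j>0$, and strictly earlier otherwise.
So $T_\alpha$ has four edges on the set $Z=\{a:a_j>0\text{ for all }j\}$, and five edges on its complement.

The probability under $P_a$ that $\hat S_n$ has four edges is a continuous function of $a$.
For a consistent estimator, these functions converge pointwise to the indicator of $Z$.
By Baire's theorem, a pointwise limit of continuous functions on a compact metric space has a point of continuity.
But $Z$ and its complement are both dense, which is a contradiction.
\end{proof}

\end{document}
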